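\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}

\title{\large\bf BEAD MODEL AND SKEW YOUNG TABLEAUX:\\ A SHORT PROOF OF THE VARIATIONAL PRINCIPLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Sun's variational principle describes the large deviations and the limit shape of a uniform bead configuration whose boundary condition is a skew Young diagram. We give a short, self-contained proof, free of the unproved assumption in the original argument. The upper bound says that the Euclidean norm of the solution of a linear differential equation does not increase. For the lower bound we place independent patches of beads in disjoint squares and insert the missing beads by one convex combination. The only exact computation is a Vandermonde identity.

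\section{Introduction}

In the \emph{bead model}, points called beads lie on parallel vertical threads, and the beads of adjacent threads interlace. Boutillier \cite{Bou} constructed Gibbs measures for it in the whole plane. In the unit square $D=[0,1]^2$, with no beads on the two vertical sides, a boundary condition is a skew Young diagram, and ranking the beads of a uniform configuration gives a uniform standard tableau.

Sun \cite{Sun} formulated the variational principle for this model and found its entropy functional. The proof in \cite{Sun} follows Cohn, Kenyon and Propp \cite{CKP}. It approximates beads by lozenges, computes a free energy on the torus, triangulates, and compares nearby boundary conditions. The comparison is delicate because the bead entropy is unbounded below, and it rests on an assumption which the author explicitly leaves unproved \cite[Lemma 7.9]{Sun}. The closest later work that we know is by Johnston and Prochno \cite{JP}, who prove a large deviation principle with the same local entropy for Gelfand--Tsetlin patterns. They start from the torus volumes given by Johnston's continuous Kasteleyn theory \cite{Joh}, develop Pr\'ekopa--Leindler inequalities for random surfaces, and pass to triangles with linear and then nearly linear boundary values. The proof below needs no Kasteleyn theory, no triangulation or smoothing, and no comparison of boundary conditions.

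Section~\ref{sec:model} defines the set $\mathcal B_n$ of configurations with mesh $1/n$, its normalized volume $\vol$, the height function $h_T$ of $T\in\mathcal B_n$, the space $\mathcal H$ of admissible functions and the entropy $\Ent$. Section~\ref{sec:ring} treats the model on a cylinder. In Section~\ref{sec:max} we write $\Ent$ as an infimum of continuous functionals and deduce the first half of the principle.

\begin{theorem}\label{thm:max}
The functional $\Ent$ has a unique maximizer $h_0$ in $\mathcal H$. It is continuous and has finite entropy.
\end{theorem}

Section~\ref{sec:vp} proves the second half. We write $\|\cdot\|$ for the supremum norm on $D$, $\mathbb P_n$ for the uniform law on $\mathcal B_n$, and
\[
S_n(h,\delta)=\ln\vol\{T\in\mathcal B_n:\|h_T-h\|<\delta\}.
\]

\begin{theorem}\label{thm:vp}
\emph{(a)} For every $h\in\mathcal H$ with $\Ent(h)>-\infty$,
\[
\lim_{\delta\to0}\lim_{n\to\infty}n^{-2}S_n(h,\delta)=\Ent(h).
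\]
If $\Ent(h)=-\infty$, this holds with $\limsup$ in place of the inner limit.

\emph{(b)} We have $n^{-2}\ln\vol(\mathcal B_n)\to\Ent(h_0)$. Hence, in the same sense as in \emph{(a)},
\[
\lim_{\delta\to0}\lim_{n\to\infty}n^{-2}\ln\mathbb P_n(\|h_T-h\|<\delta)=\Ent(h)-\Ent(h_0).
\]

\emph{(c)} For every $\delta>0$ there is $\kappa>0$ such that $\mathbb P_n(\|h_T-h_0\|\ge\delta)\le e^{-\kappa n^2}$ for all large $n$.
\end{theorem}

These statements contain Theorems 1.1, 1.2, 7.1 and 7.15 of \cite{Sun}. We allow the boundary data to converge at any rate, whereas \cite{Sun} asks for $O(1/n)$; Gordenko \cite{Gor} expected that this hypothesis could be weakened. Section~\ref{sec:syt} translates the result to tableaux. The separate comparison of $h_0$ with limit shapes of lozenge tilings \cite[Theorem 1.3]{Sun} is neither used nor treated here.

Several ingredients are borrowed. The Vandermonde eigenvector and the Markov chain of Section~\ref{sec:ring} appear in \cite{PSS,Gor,Joh}, and Gordenko \cite{Gor} used them to explain the formula for the entropy. Bounding a Feynman--Kac evolution by its quadratic form is standard in hydrodynamic large deviations \cite{KOV}. Lemma~\ref{lem:dual} is a version of the Donsker--Varadhan formula for relative entropy. Configurations form an order polytope \cite{Sta}, whose convexity is also exploited in \cite{JP}, and building a lower bound from nearly planar pieces goes back to \cite{CKP}. What we add is the global estimate of Lemma~\ref{lem:exp} and the gluing of Section~\ref{sec:lower}, which together replace the analysis of boundary conditions. Only textbook analysis and probability are used without proof.

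\section{Presentation of the model}\label{sec:model}

\subsection{Bead configurations and skew diagrams}

Fix $\frac12$-Lipschitz functions $f_-\le f_+$ on $[0,1]$ with $f_\pm(0)=0$ and $f_-(1)=f_+(1)$. A \emph{path} is a function $H$ on $\{0,\dots,n\}$ with $H(0)=0$ and steps $\sigma_i=H(i)-H(i-1)\in\{\pm\frac12\}$. The boundary condition is a pair of paths $H_n^-\le H_n^+$ with the same endpoint, such that
\begin{equation}\label{eq:bc}
\max_i\big|H_n^\pm(i)/n-f_\pm(i/n)\big|\longrightarrow0 .
\end{equation}
The skew diagram between these paths is the set of \emph{cells}
\[
\lambda_n=\{(i,k):\ 0<i<n,\ k\in\tfrac i2+\mathbb Z,\ H_n^-(i)<k\le H_n^+(i)\},
\]
ordered by $(i,k)\le(i',k')$ if $k'-k\ge\frac12|i'-i|$. It has $N\le n^2$ cells.

\begin{definition}
A \emph{bead configuration} is an order-preserving map $T:\lambda_n\to(0,1]$. The bead of the cell $u=(i,k)$ is the point $(i/n,T(u))$. The set of configurations is $\mathcal B_n$. For $P\subset\lambda_n$, the measure $\vol$ on $\mathbb R^P$ is $n^{|P|}$ times Lebesgue measure.
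\end{definition}

Preserving the order is the interlacing condition, and $\ln\vol$ is the adjusted combinatorial entropy of \cite{Sun}.

\subsection{Height functions}

Put $H_T(i,y)=H_n^-(i)+\#\{k:(i,k)\in\lambda_n,\ T(i,k)\le y\}$. As the time $y$ runs from $0$ to $1$, the path $H_T(\cdot,y)$ moves from $H_n^-$ to $H_n^+$. A bead on thread $i$ is a \emph{flip at $i$}: the steps $(\sigma_i,\sigma_{i+1})=(-\frac12,\frac12)$ become $(\frac12,-\frac12)$, so a local minimum rises by $1$. Apart from the null set of ties, $\mathcal B_n$ is thus the set of trajectories from $H_n^-$ to $H_n^+$, with Lebesgue measure on the flip times.

The \emph{height function} $h_T$ is given by $h_T(i/n,y)=H_T(i,y)/n$ and linear interpolation in $x$. The conventions of \cite{Sun} differ by bounded shifts of $n$ and $i$. These change $h_T$ by $O(1/n)$ and $\ln\vol$ by $O(n)$, which affects nothing below.

Let $\mathcal F$ be the set of functions $D\to[-\frac12,\frac12]$ that are $\frac12$-Lipschitz in $x$ and non-decreasing in $y$. It contains every $h_T$. The space of \emph{admissible functions} is
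\[
\mathcal H=\{h\in\mathcal F:\ h(\cdot,0)=f_-,\ h(\cdot,1)=f_+\}.
\]

\begin{lemma}\label{lem:helly}
Every sequence in $\mathcal F$ has a pointwise convergent subsequence. If the limit is continuous, the convergence is uniform.
\end{lemma}
\begin{proof}
Apply Helly's selection theorem on each vertical line with rational abscissa, extract diagonally, and use the Lipschitz bound. For the second claim, $h+x/2$ is non-decreasing in both variables. On each square of a fine grid it therefore lies between its values at two corners.
\end{proof}

\subsection{Entropy}

For $|s|\le\frac12$ let $c(s)=\cos(\pi s)/\pi$. This function is strictly concave and $1$-Lipschitz. For $t\ge0$ the \emph{local entropy} is
\begin{equation}\label{eq:ent}
\ent(s,t)=t\Big(1+\ln\frac{c(s)}t\Big)=\inf_{a\in\mathbb R}\big(e^ac(s)-at\big),
\end{equation}
with $\ent(s,0)=0$, and $\ent(\pm\frac12,t)=-\infty$ for $t>0$. The last expression shows that $\ent$ is concave and at most $1/\pi$.

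\begin{definition}
For $h\in\mathcal H$, set $\Ent(h)=\iint_D\ent(h_x,h_y)\,dx\,dy$ if $h(x,\cdot)$ is absolutely continuous on $[0,1]$ for almost every $x$. Otherwise set $\Ent(h)=-\infty$.
\end{definition}

This is the functional of \cite[Section 6]{Sun}, where the second case is expressed by rotating the graph of $h$. It is concave. A function of finite entropy is continuous on a dense set of vertical lines, hence on $D$ by the Lipschitz bound. It also belongs to the Sobolev space $W^{1,1}$.

\section{The bead model on a cylinder}\label{sec:ring}

Let $\Sigma_\ell=\{\pm\frac12\}^\ell$, with indices modulo $\ell$. Write $\sigma\to_i\sigma'$ if a flip at $i$ turns $\sigma$ into $\sigma'$, and $\sigma\to\sigma'$ if this holds for some $i\in\{1,\dots,\ell\}$. Flips preserve the set $\Sigma_{\ell,d}$ of sequences with $d$ negative steps.

\subsection{Free energy}

\begin{lemma}\label{lem:eigen}
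Let $\ell\ge2$, $0\le d\le\ell$, and let $\bar s=\frac12-\frac d\ell$ be the mean step. There are a function $\psi>0$ on $\Sigma_{\ell,d}$ with $\sum\psi^2=1$ and a number $\Lambda\in[\ell c(\bar s),\ell c(\bar s)+1]$ such that, for all $\sigma$,
\begin{equation}\label{eq:eigen}
\sum_{\sigma':\,\sigma\to\sigma'}\psi(\sigma')=\sum_{\sigma':\,\sigma'\to\sigma}\psi(\sigma')=\Lambda\psi(\sigma).
\end{equation}
\end{lemma}
\begin{proof}
For $z\in\mathbb Z^d$ let $\Delta(z)=\prod_{j<j'}\sin(\pi(z_{j'}-z_j)/\ell)$. By Vandermonde's formula this is a constant multiple of $\det(e^{2\pi\mathrm i z_j\theta_{j'}/\ell})$, where $\theta_j=j-\frac{d+1}2$. Expanding the determinant gives, with $e_j$ the coordinate vectors,
\[
\sum_j\Delta(z\pm e_j)=\Lambda\Delta(z),\qquad
\Lambda=\sum_je^{\pm2\pi\mathrm i\theta_j/\ell}=\frac{\sin(\pi d/\ell)}{\sin(\pi/\ell)}.
\]
Let $1\le z_1<\dots<z_d\le\ell$ be the positions of the negative steps of $\sigma$. A flip moves one of them to the next site, if that site is free. We have $\Delta(z)>0$ and $\Delta(z\pm e_j)\ge0$, with equality exactly when the move is blocked. Since $|\Delta|$ depends only on the set of positions modulo $\ell$, we may take $\psi$ proportional to $|\Delta|$. The bounds on $\Lambda$ follow from $0\le1/\sin\theta-1/\theta\le1$ on $(0,\frac\pi2]$.
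\end{proof}

For $\phi:\Sigma_L\to[0,\infty)$ put $q_i(\phi)=\sum_{\sigma\to_i\sigma'}\phi(\sigma)\phi(\sigma')$. For an interval $I\subset\{1,\dots,L\}$ let $s_I(\sigma)$ be the mean of $(\sigma_i)_{i\in I}$.

\begin{lemma}\label{lem:block}
If $|I|\ge2$, then $\displaystyle\sum_{i\in I}q_i(\phi)\le\sum_\sigma\big(|I|\,c(s_I(\sigma))+2\big)\phi(\sigma)^2$.
\end{lemma}
\begin{proof}
The last index of $I$ contributes at most $\sum\phi^2$, by Cauchy--Schwarz. The other flips preserve the steps outside $I$ and the number $d$ of negative steps in $I$. Fix these data, so that $\phi$ becomes a function on $\Sigma_{|I|,d}$. Closing $I$ into a ring only adds non-negative terms. Now sum
\[
2\phi(\sigma)\phi(\sigma')\le\frac{\psi(\sigma')}{\psi(\sigma)}\phi(\sigma)^2+\frac{\psi(\sigma)}{\psi(\sigma')}\phi(\sigma')^2
\]
over all flips of this ring. By \eqref{eq:eigen}, $\sum_{\sigma\to\sigma'}\phi(\sigma)\phi(\sigma')\le\Lambda\sum\phi^2$, and $\Lambda\le|I|c(s_I)+1$.
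\end{proof}

\subsection{A random surface with a given slope}\label{sec:chain}

Let $g$ be an affine function with gradient $(s,t)$, where $|s|<\frac12$ and $t>0$, and put $w=t/c(s)$. Let $Q=[x_0,x_0+r]\times[y_0,y_0+r]\subset D$. Let $i_0,\dots,i_0+\ell$ be the integers in $[nx_0,n(x_0+r)]$, and take $d=\lfloor(\frac12-s)\ell\rfloor$.

Consider the Markov chain on $\Sigma_{\ell,d}$ that performs each flip $\sigma\to\sigma'$ at rate $nw\psi(\sigma')/\psi(\sigma)$. By \eqref{eq:eigen}, the law $\psi^2$ is stationary and the total jump rate is the constant $nw\Lambda\sim trn^2$. Run the stationary chain $\sigma(y)$ for $y\in[y_0,y_0+r]$, and let $M$ be the number of flips. The rates telescope, so the density of a trajectory with respect to Lebesgue measure on its flip times is
\begin{equation}\label{eq:density}
\psi(\sigma(y_0))\,\psi(\sigma(y_0+r))\,(nw)^Me^{-nw\Lambda r}\le(nw)^Me^{-nw\Lambda r}.
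\end{equation}

Lift the chain to heights $H(i,y)$, $i_0\le i\le i_0+\ell$, with steps $\sigma(y)$. We start from a fixed value $H(i_0,y_0)\in\frac{i_0}2+\mathbb Z$ within $1$ of $ng(x_0,y_0)$. A flip at $j$ raises $H(i_0+j,\cdot)$ by $1$, and a flip at $\ell$ also raises $H(i_0,\cdot)$.

\begin{lemma}\label{lem:flat}
As $n\to\infty$, $M/n^2\to tr^2$ and $\sup_{i,y}|H(i,y)/n-g(i/n,y)|\to0$ in probability.
\end{lemma}
\begin{proof}
Fix $y$ and $\alpha\in(0,1)$. Let $I=\{1,\dots,\lfloor\alpha\ell\rfloor\}$ and let $I'$ be its complement. Since $\sum_iq_i(\psi)=\Lambda\ge\ell c(\bar s)$, Lemma~\ref{lem:block} applied to $I$ and $I'$ gives, for $\sigma=\sigma(y)$,
\[
\mathbb E\Big[c(\bar s)-\frac{|I|}\ell c(s_I)-\frac{|I'|}\ell c(s_{I'})\Big]\le\frac4\ell .
\]
Here $\bar s\to s$, and $\bar s$ is the mean of $s_I$ and $s_{I'}$ with the same weights. Strict concavity of $c$ forces $s_I\to s$ in probability. Using finitely many $\alpha$ and the Lipschitz bound, we get $H(i,y)-H(i_0,y)=s(i-i_0)+o(n)$ in probability, uniformly in $i$.

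The number of flips up to time $y$ is $\sum_{i>i_0}(H(i,y)-H(i,y_0))$. It is a Poisson variable of mean $nw\Lambda(y-y_0)$, so it equals $tr(y-y_0)n^2+o(n^2)$ in probability. This gives the limit of $M/n^2$, and also $H(i_0,y)-H(i_0,y_0)=nt(y-y_0)+o(n)$. Monotonicity in $y$ makes the convergence uniform in $y$.
\end{proof}

\section{Maximizing the entropy}\label{sec:max}

\subsection{A dual formula}

For $h\in\mathcal F$ let $\mu_h=dx\,d_yh(x,y)$ be the finite positive measure on $D$ such that, for smooth $a$,
\begin{equation}\label{eq:mu}
\int a\,d\mu_h=\int_0^1\big[ah\big]_{y=0}^{y=1}\,dx-\iint_Da_yh\,dx\,dy .
\end{equation}
It is absolutely continuous if and only if almost every $h(x,\cdot)$ is, and then its density is $h_y$.

Let $a(x,y)$ be a polynomial with rational coefficients and $m\ge1$ an integer. Let $w_j(y)$ be the maximum of $e^{a(x,y)}$ over $x\in[\frac{j-1}m,\frac jm]$, and define
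\[
E_{a,m}(h)=\frac1m\sum_{j=1}^m\int_0^1w_j(y)\,c\Big(m\big[h(\tfrac jm,y)-h(\tfrac{j-1}m,y)\big]\Big)dy-\int a\,d\mu_h .
\]
There are countably many such functionals. Each is bounded on $\mathcal F$. By \eqref{eq:mu} and dominated convergence, each is continuous along pointwise convergent sequences.

\begin{lemma}\label{lem:dual}
For $h\in\mathcal H$ we have $\Ent(h)=\inf_{a,m}E_{a,m}(h)$. In particular, $\Ent$ is upper semicontinuous along pointwise convergent sequences.
\end{lemma}
\begin{proof}
Let $\nu=c(h_x)\,dx\,dy$. The first term of $E_{a,m}(h)$ is at least $\int e^ad\nu$ by Jensen's inequality. It tends to $\int e^ad\nu$ as $m\to\infty$ by dominated convergence. So the infimum equals
\[
\inf_a\Big(\int e^a\,d\nu-\int a\,d\mu_h\Big).
\]
We may let $a$ range over all bounded Borel functions, since each is a $(\nu+\mu_h)$-almost everywhere limit of a uniformly bounded sequence of rational polynomials.

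Suppose that $\nu(B)=0<\mu_h(B)$ for some $B$. Large multiples of $\mathbf 1_B$ show that the infimum is $-\infty$. So is $\Ent(h)$: either $\mu_h$ is not absolutely continuous, or $c(h_x)=0<h_y$ on a set of positive area.

Otherwise $\mu_h=\rho\nu$ for some $\rho\ge0$, and $\Ent(h)=\int(\rho-\rho\ln\rho)\,d\nu$. We always have $e^a-a\rho\ge\rho-\rho\ln\rho$. If $a$ is $\ln\rho$ truncated to $[-K,K]$, the left side decreases to the right side as $K\to\infty$. Monotone convergence finishes the proof.
\end{proof}

\subsection{Existence and uniqueness of the maximizer}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The function $h=\min(f_+(x),\max(f_-(x),y-\frac12))$ is admissible and Lipschitz. Almost everywhere $h_y=0$ or $\nabla h=(0,1)$, so its entropy is finite. By Lemmas~\ref{lem:helly} and~\ref{lem:dual} a maximizer exists. It has finite entropy and is therefore continuous.

Let $(s_1,t_1)$ and $(s_2,t_2)$ have finite local entropy, with $t_1\ne t_2$. Their midpoint $(s,t)$ has $t>0$ and $|s|<\frac12$. With $e^a=t/c(s)$, formula \eqref{eq:ent} gives
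\[
\ent(s,t)=e^ac(s)-at\ge\frac12\sum_{j=1,2}\big(e^ac(s_j)-at_j\big)\ge\frac12\sum_{j=1,2}\ent(s_j,t_j).
\]
Equality in the first inequality forces $s_1=s_2=s$, and equality in the second then forces $t_1=t_2=e^ac(s)$. So one of them is strict. Comparing two maximizers with their average, we see that they have the same vertical derivative almost everywhere. They agree at $y=0$ and are absolutely continuous on almost every vertical line, so they coincide.
\end{proof}

\section{The variational principle}\label{sec:vp}

\subsection{Upper bound}

\begin{lemma}\label{lem:exp}
For fixed $a$ and $m$, $\displaystyle\int_{\mathcal B_n}e^{-n^2E_{a,m}(h_T)}\vol(dT)\le e^{O(n)}$.
\end{lemma}
\begin{proof}
Let $n\ge2m$ and $I_j=\{i:\frac{j-1}m<\frac in\le\frac jm\}$. For $\sigma\in\Sigma_n$ put
\[
V_y(\sigma)=\sum_{j=1}^mw_j(y)\big(|I_j|\,c(s_{I_j}(\sigma))+2\big).
\]
Let $\sigma(y)$ be the steps of $H_T(\cdot,y)$. Then $s_{I_j}(\sigma(y))$ is within $O(1/n)$ of the $j$th difference quotient in $E_{a,m}(h_T)$. Also, each bead gives $\mu_{h_T}$ a mass $n^{-2}$, spread within distance $1/n$ of that bead. Hence, uniformly in $T$,
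\begin{equation}\label{eq:weight}
-n^2E_{a,m}(h_T)=\sum_{(i,k)\in\lambda_n}a\big(\tfrac in,T(i,k)\big)-n\int_0^1V_y(\sigma(y))\,dy+O(n).
\end{equation}

Consider all trajectories on $[0,y]$ that start from $H_n^-$ and flip only at $1,\dots,n-1$. Give a flip at $i$ at time $y'$ the weight $ne^{a(i/n,y')}dy'$, and multiply by $\exp(-n\int_0^yV_{y'}(\sigma(y'))\,dy')$. Let $\phi_y(\sigma)$ be the total weight of those that end with steps $\sigma$. Then $\phi_0$ is the indicator of one point, and
\[
\partial_y\phi_y(\sigma')=n\sum_{i<n}\ \sum_{\sigma:\,\sigma\to_i\sigma'}e^{a(i/n,y)}\phi_y(\sigma)-nV_y(\sigma')\phi_y(\sigma').
\]
Multiply by $\phi_y(\sigma')$ and sum. Since $e^{a(i/n,y)}\le w_j(y)$ for $i\in I_j$, Lemma~\ref{lem:block} gives
\[
\frac1{2n}\,\partial_y\sum_\sigma\phi_y(\sigma)^2=\sum_{i<n}e^{a(i/n,y)}q_i(\phi_y)-\sum_\sigma V_y(\sigma)\phi_y(\sigma)^2\le0 .
\]
Thus $\phi_1\le1$. By \eqref{eq:weight}, the value of $\phi_1$ at the steps of $H_n^+$ is the integral in the statement, up to a factor $e^{O(n)}$.
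\end{proof}

\begin{prop}\label{prop:upper}
Let $B_n\subset\mathcal B_n$ be measurable, and suppose that $b=\limsup n^{-2}\ln\vol(B_n)>-\infty$. Then, along a subsequence, there are $T_n\in B_n$ whose height functions converge uniformly to some $h\in\mathcal H$ with $\Ent(h)\ge b$.
\end{prop}
\begin{proof}
List the functionals $E_{a,m}$ as $E_1,E_2,\dots$. Since $E_1$ is bounded, Lemma~\ref{lem:exp} shows that $b<\infty$. For fixed $J$, the same lemma and Markov's inequality give
\[
\vol\Big\{T:\min_{j\le J}E_j(h_T)\le b-\tfrac1J\Big\}\le e^{n^2(b-1/J)+O(n)}.
\]
This is less than $\vol(B_n)$ for infinitely many $n$. So we can choose $n_1<n_2<\cdots$ and $T_{n_J}\in B_{n_J}$ outside the displayed set. By Lemma~\ref{lem:helly}, a subsequence of their height functions converges pointwise to some $h$, which is admissible by \eqref{eq:bc}. We have $E_j(h)\ge b$ for every $j$, so $\Ent(h)\ge b$ by Lemma~\ref{lem:dual}. In particular $h$ is continuous, and the convergence is uniform.
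\end{proof}

\subsection{Lower bound}\label{sec:lower}

Fix $h\in\mathcal H$ of finite entropy. For each cell $u=(i,k)\in\lambda_n$, it prescribes a target position $p(u)$ for the bead:
\[
\tau(u)=\inf\{y\in[0,1]:h(i/n,y)\ge k/n\},\qquad p(u)=(i/n,\tau(u)),
\]
where $\inf\emptyset=1$. The map $\tau$ preserves the order because $h$ is $\frac12$-Lipschitz in $x$. By continuity, $h(p(u))=k/n$ whenever $0<\tau(u)<1$. Counting cells thread by thread and using \eqref{eq:bc}, we get
\begin{equation}\label{eq:count}
|p^{-1}(Q)|/n^2\longrightarrow\mu_h(Q)
\end{equation}
for $Q=D$ and for every closed square $Q$ in the interior of $D$. All our squares have sides parallel to the axes.

For $P\subset\lambda_n$, let $A(P,\eps)$ be the set of order-preserving maps $T:P\to(0,1]$ with $|T-\tau|\le\eps$ on $P$. The same counting shows that, uniformly over $T\in A(\lambda_n,\eps)$ and $(x,y)\in D$,
\begin{equation}\label{eq:close}
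h(x,\max(y-\eps,0))-o(1)\le h_T(x,y)\le h(x,\min(y+\eps,1))+o(1).
\end{equation}
So it is enough to bound $\vol A(\lambda_n,\eps)$ from below. The next lemma lets us ignore any set of cells, at a cost per cell that does not depend on $n$.

\begin{lemma}\label{lem:fill}
For $0<\eps<1$ and $P\subset\lambda_n$,
\[
\vol A(\lambda_n,2\eps)\ge(1-\eps)^{|P|}(\eps/2)^{N-|P|}\vol A(P,\eps).
\]
\end{lemma}
\begin{proof}
Extend $T\in A(P,\eps)$ to $\lambda_n$ by
\[
\bar T(u)=\max\big(\{0,\tau(u)-\eps\}\cup\{T(v):v\in P,\ v\le u\}\big).
\]
This map preserves the order, agrees with $T$ on $P$, takes values in $[0,1]$, and is within $\eps$ of $\tau$. Choose any $\xi_u\in[0,\frac1{2n}]$ for $u\notin P$, put $\xi_u=0$ for $u\in P$, and set
\[
T'(u)=(1-\eps)\bar T(u)+\eps\Big(\frac12+\frac kn+\xi_u\Big),\qquad u=(i,k).
\]
The last bracket lies in $(0,1]$ because $|k|\le\frac{n-1}2$. It preserves the order because $(i,k)<(i',k')$ implies $k'\ge k+\frac12$. Hence $T'\in A(\lambda_n,2\eps)$. The restriction $T'|_P$ ranges over a translate of $(1-\eps)A(P,\eps)$. Given this restriction, the other coordinates range over a cube of side $\eps/(2n)$. Fubini's theorem gives the bound.
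\end{proof}

Call an interior point $z$ of $D$ \emph{good} if it is a Lebesgue point of $\nabla h$ and of $\ent(\nabla h)$, and $\nabla h(z)=(s,t)$ satisfies $|s|<\frac12$ and $t>0$. Since $\Ent(h)$ is finite, $h_y$ and $\ent(\nabla h)$ are integrable and vanish at almost every point that is not good.

\begin{lemma}\label{lem:patch}
Let $z$ be good, and let $Q$ be the closed square of side $r$ centered at $z$. For every small $r$ there are $\gamma=\gamma(r)>0$, with $\gamma=o(r)$, and sets $P=P_n\subset p^{-1}(Q)$ such that:
\begin{itemize}
\item[\rm(a)] $\lim_n|P|/n^2=\mu_h(Q)+o(r^2)$;
\item[\rm(b)] if $u\in P$ is comparable with $v\in\lambda_n$ and $p(v)\notin Q$, then $|\tau(u)-\tau(v)|\ge2\gamma$;
\item[\rm(c)] $\liminf_nn^{-2}\ln\vol A(P,\gamma)\ge\iint_Q\ent(\nabla h)+o(r^2)$.
\end{itemize}
Here $o(\cdot)$ refers to $r\to0$.
\end{lemma}
\begin{proof}
By the Poincar\'e inequality, the functions $\xi\mapsto h(z+r\xi)/r$, minus their means, converge to $s\xi_1+t\xi_2$ in $L^1([-1,1]^2)$. After adding $\xi_1/2$ they are non-decreasing in both variables. The value at a point then lies between the averages over small squares to its lower left and upper right, so the convergence is uniform on $[-\frac12,\frac12]^2$. Thus there are an affine function $g$ of gradient $(s,t)$ and a positive $\gamma=o(r)$ such that
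\begin{equation}\label{eq:affine}
|h-g|\le t\gamma/4\quad\text{on }Q.
\end{equation}
Put $K=2+3t/(\frac12-|s|)$. Let $Q'$ be the closed square of side $r-2K\gamma$ centered at $z$, and take $P=p^{-1}(Q')$.

(a) Both $\mu_h(Q)$ and $\mu_h(Q')$ equal $tr^2+o(r^2)$. Apply \eqref{eq:count}.

(b) Write $p(u)=(x,y)\in Q'$ and $p(v)=(x',y')\notin Q$, and suppose that $|y'-y|<2\gamma$. Then $0<y'<1$ and $|x'-x|>K\gamma$. Comparability of $u$ and $v$ says that $|h(x',y')-h(x,y)|\ge\frac12|x'-x|$. Let $x''$ be the point between $x$ and $x'$ at distance $K\gamma$ from $x$, so that $(x'',y')\in Q$. The Lipschitz bound and \eqref{eq:affine} give, respectively,
\[
K\gamma/2\le|h(x'',y')-h(x,y)|\le|s|K\gamma+2t\gamma+t\gamma/2 .
\]
This contradicts the choice of $K$.

(c) Run the chain of Section~\ref{sec:chain} for $g$ and $Q$. Let $G$ be the event that $|H(i,y)/n-g(i/n,y)|\le t\gamma/4$ for all $i,y$ and that $M\le(tr^2+\gamma r)n^2$. By Lemma~\ref{lem:flat}, $\mathbb P(G)\to1$.

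Let $u=(i,k)\in P$. Since $h(p(u))=k/n$, \eqref{eq:affine} shows that on $G$
\[
H(i,\tau(u)-\gamma)<k<H(i,\tau(u)+\gamma).
\]
So $H(i,\cdot)$ reaches $k$ by a flip at a time $T(u)$ within $\gamma$ of $\tau(u)$. These times preserve the order, because the steps of $H$ are $\pm\frac12$. Hence $T\in A(P,\gamma)$. For large $n$, the number $j=M-|P|$ of other flips is at most $\beta r^2n^2$, where $\beta=\beta(r)\in(0,1)$ tends to $0$ with $r$.

A trajectory in $G$ is determined by its initial state, by $T$, and by the set of its $j$ other flips. There are at most $2^\ell$ initial states. The $j$-point subsets of $\{1,\dots,\ell\}\times[y_0,y_0+r]$ have total measure $(\ell r)^j/j!$, and $\ell\le nr$. So \eqref{eq:density} gives
\[
\mathbb P(G)\le2^\ell e^{-nw\Lambda r}\,w^{|P|}\vol A(P,\gamma)\sum_{j\le\beta r^2n^2}\frac{(wr^2n^2)^j}{j!}.
\]
Multiplying the $j$th term by $\beta^{\,j-\beta r^2n^2}\ge1$ bounds the sum by $\exp((\beta w-\beta\ln\beta)r^2n^2)$. Moreover $nw\Lambda r/n^2\to tr^2$ and $|P|/n^2\to tr^2+o(r^2)$. Therefore
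\[
\liminf_nn^{-2}\ln\vol A(P,\gamma)\ge(t-t\ln w)r^2+o(r^2)=\ent(s,t)r^2+o(r^2).
\]
This is (c), since $z$ is a Lebesgue point of $\ent(\nabla h)$.
\end{proof}

\begin{prop}\label{prop:lower}
If $h\in\mathcal H$ has finite entropy and $\delta>0$, then $\liminf n^{-2}S_n(h,\delta)\ge\Ent(h)$.
\end{prop}
\begin{proof}
By \eqref{eq:close} and the uniform continuity of $h$, for every small $\eps>0$ we have $S_n(h,\delta)\ge\ln\vol A(\lambda_n,2\eps)$ for large $n$. Fix such an $\eps$, and fix $\eta>0$.

Consider the squares of Lemma~\ref{lem:patch} for which $\gamma\le\eps$ and the errors in (a) and (c) are at most $\eta r^2$ in absolute value. Every good point is the center of arbitrarily small such squares. By Vitali's covering theorem, countably many disjoint ones cover almost all good points. We can therefore select finitely many disjoint ones, $Q_1,\dots,Q_J$, outside which the integrals of $h_y$ and $|\ent(\nabla h)|$ are at most $\eta$. Let $\gamma_j$ and $P_j$ be attached to $Q_j$, and let $P=\bigcup_jP_j$. By (a) and \eqref{eq:count}, $\limsup(N-|P|)/n^2\le2\eta$.

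Choose any element of $A(P_j,\gamma_j)$ for each $j$, and combine them into a map $T$ on $P$. Suppose that $u\le v$, with $u\in P_j$, $v\in P_{j'}$ and $j\ne j'$. Applying (b) to both squares gives $\tau(v)-\tau(u)\ge\gamma_j+\gamma_{j'}$, so $T(u)\le T(v)$. Thus
\[
\prod_jA(P_j,\gamma_j)\subset A(P,\eps).
\]
Now (c) and Lemma~\ref{lem:fill} yield
\[
\liminf_nn^{-2}S_n(h,\delta)\ge\Ent(h)-2\eta+\ln(1-\eps)+2\eta\ln(\eps/2).
\]
Let $\eta\to0$, and then $\eps\to0$.
\end{proof}

\subsection{Large deviations and limit shape}

\begin{proof}[Proof of Theorem~\ref{thm:vp}]
(a) Propositions~\ref{prop:lower} and~\ref{prop:upper} give, with $h'$ ranging over $\mathcal H$,
\[
\sup_{\|h'-h\|<\delta}\Ent(h')\le\liminf_n\frac{S_n(h,\delta)}{n^2}\le\limsup_n\frac{S_n(h,\delta)}{n^2}\le\sup_{\|h'-h\|\le\delta}\Ent(h').
\]
If $\Ent(h)$ is finite, the two suprema are equal, by concavity along the segment from $h'$ to $h$. So the limit in $n$ exists for every $\delta$. In all cases the right side tends to $\Ent(h)$ as $\delta\to0$, by upper semicontinuity.

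(b) Apply Proposition~\ref{prop:lower} to $h_0$ and Proposition~\ref{prop:upper} to $B_n=\mathcal B_n$.

(c) Let $B_n=\{T:\|h_T-h_0\|\ge\delta\}$ and $b=\limsup n^{-2}\ln\vol(B_n)$. By Proposition~\ref{prop:upper}, either $b=-\infty$ or $b\le\Ent(h)$ for some $h\in\mathcal H$ with $\|h-h_0\|\ge\delta$. So $b<\Ent(h_0)$ by Theorem~\ref{thm:max}, and (b) completes the proof.
\end{proof}

\section{Limit shape of skew Young tableaux}\label{sec:syt}

\begin{corol}
Suppose that $f_-\ne f_+$, and let $\mathcal T_n$ be the set of standard tableaux of shape $\lambda_n$. Then
\[
\ln|\mathcal T_n|=\ln N!-N\ln n+n^2\Ent(h_0)+o(n^2).
\]
For a uniform element of $\mathcal T_n$, let $Y_\alpha$ be the path obtained from $H_n^-$ by adding the cells with entries at most $\alpha N$. Then $\sup_{\alpha\in[0,1]}\max_i|Y_\alpha(i)/n-h_0(i/n,\alpha)|\to0$ in probability.
\end{corol}
\begin{proof}
Ranking the values of $T$ divides $\mathcal B_n$, up to a null set, into congruent simplices indexed by $\mathcal T_n$. Each has normalized volume $n^N/N!$, so the formula is Theorem~\ref{thm:vp}(b). Under $\mathbb P_n$ the ranking is a uniform tableau, and the sorted values $y_1<\dots<y_N$ of $T$ are uniform order statistics. With $y_0=0$ we have $Y_\alpha=H_T(\cdot,y_{\lfloor\alpha N\rfloor})$. By the Glivenko--Cantelli theorem, $\sup_\alpha|y_{\lfloor\alpha N\rfloor}-\alpha|\to0$ in probability. We conclude by Theorem~\ref{thm:vp}(c) and the continuity of $h_0$.
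\end{proof}

The convergence of these curves is the contour line statement of \cite{Sun}; for rectangles it is due to Pittel and Romik \cite{PR}. Morales, Pak and Tassy \cite{MPT} obtained the asymptotics of $|\mathcal T_n|$ through a different variational problem. We state the result for contour lines because the inverse of $h_0(x,\cdot)$, which describes the entries of the tableau, can be discontinuous \cite{BBFM}.

\begin{thebibliography}{BBFM23}

\bibitem[BBFM23]{BBFM} J.~Borga, C.~Boutillier, V.~F\'eray and P.-L.~M\'eliot. A determinantal point process approach to scaling and local limits of random Young tableaux. arXiv:2307.11885.

\bibitem[Bou09]{Bou} C.~Boutillier. The bead model and limit behaviors of dimer models. \emph{Ann. Probab.} 37 (2009), 107--142.

\bibitem[CKP01]{CKP} H.~Cohn, R.~Kenyon and J.~Propp. A variational principle for domino tilings. \emph{J. Amer. Math. Soc.} 14 (2001), 297--346.

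\bibitem[Gor20]{Gor} A.~Gordenko. Limit shapes of large skew Young tableaux and a modification of the TASEP process. arXiv:2009.10480.

\bibitem[Joh22]{Joh} S.~G.~G.~Johnston. Continuous Kasteleyn theory for the bead model. arXiv:2207.13538.

\bibitem[JP24]{JP} S.~G.~G.~Johnston and J.~Prochno. The macroscopic shape of Gelfand--Tsetlin patterns and free probability. arXiv:2410.10754.

\bibitem[KOV89]{KOV} C.~Kipnis, S.~Olla and S.~R.~S.~Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42 (1989), 115--137.

\bibitem[MPT18]{MPT} A.~H.~Morales, I.~Pak and M.~Tassy. Asymptotics for the number of standard tableaux of skew shape and for weighted lozenge tilings. arXiv:1805.00992.

\bibitem[PR07]{PR} B.~Pittel and D.~Romik. Limit shapes for random square Young tableaux. \emph{Adv. in Appl. Math.} 38 (2007), 164--209.

\bibitem[PSS10]{PSS} V.~Popkov, G.~M.~Sch\"utz and D.~Simon. Asymmetric simple exclusion process on a ring conditioned on enhanced flux. arXiv:1007.4892.

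\bibitem[Sta86]{Sta} R.~P.~Stanley. Two poset polytopes. \emph{Discrete Comput. Geom.} 1 (1986), 9--23.

\bibitem[Sun18]{Sun} W.~Sun. Dimer model, bead model and standard Young tableaux: finite cases and limit shapes. arXiv:1804.03414.

\end{thebibliography}
\end{document}
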